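\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\SO}{\operatorname{SO}}

\def\BH{\mathbb H}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BZ{\mathbb Z}

\begin{document}

\title[Left-orderability of hyperbolic manifold groups]
{Undecidability of left-orderability for closed hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every sufficiently large $n$ there is a closed real hyperbolic $n$-manifold $M$ such that no algorithm decides which finite covers of $M$ have left-orderable fundamental group. The same holds for local indicability.
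\end{abstract}

\maketitle

\section{Introduction}

A group is left-orderable if it has a total order invariant under left multiplication. For a countable group this is equivalent to being a subgroup of $\Homeo^+(\BR)$, the group of increasing homeomorphisms of the line. If a finitely generated group with solvable word problem is not left-orderable, then a finite search in its Cayley graph proves this. Calegari and Dunfield \cite{CD} carried out such searches for closed hyperbolic $3$-manifolds. The search never stops on a left-orderable group, which raises the problem of whether left-orderability can be decided for the fundamental groups of closed hyperbolic manifolds; see \cite{CD, Ca} for the question in dimension three. In that dimension the L-space conjecture of Boyer, Gordon and Watson \cite{BGW} predicts a positive answer. It would characterize left-orderability by means of Heegaard Floer homology, which is computable \cite{SW}.

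For arbitrary finite presentations, left-orderability is undecidable by the Adian--Rabin theorem. There are also finitely presented bi-orderable groups with unsolvable word problem \cite{BG}, and left-orderable groups with solvable word problem but no computable left order \cite{HT, Da}. These results do not apply to hyperbolic manifolds. Several problems about word hyperbolic groups were shown to be unsolvable in \cite{BMS} by means of the Rips construction \cite{Ri}, which presents a given group as a quotient of a small cancellation group. However, left-orderability passes neither to nor from quotients, and the Rips construction does not produce lattices.

In this paper we settle the problem in all large dimensions. The answer is negative, even for the finite covers of a single manifold $M$. Covers are connected, and are given by transitive permutation representations of $\pi_1(M)$. Recall that a group is locally indicable if each of its nontrivial finitely generated subgroups maps onto $\BZ$. Such groups are left-orderable \cite{BH}.

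\begin{thm} \label{main}
There is an integer $n_0$ with the following property. For every $n \ge n_0$ there are a closed orientable arithmetic hyperbolic $n$-manifold $M$ and a computable sequence $M_1, M_2, \dots$ of finite covers of $M$ such that
\begin{enumerate}
\item each group $\pi_1(M_i)$ is either locally indicable or not left-orderable, and
\item the set of $i$ for which $\pi_1(M_i)$ is left-orderable is not recursive.
\end{enumerate}
In particular, left-orderability and local indicability are both undecidable for the fundamental groups of closed hyperbolic $n$-manifolds.
\end{thm}

Thus in these dimensions no algorithmically checkable condition can play the role that the L-space condition is expected to play in dimension three. Also, when the search above succeeds on a cover of $M$, its length is not bounded by any computable function of the degree. We do not estimate $n_0$, and our argument leaves the dimensions $3 \le n < n_0$ open.

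Section \ref{prelim} treats complexes of right-angled octagons. There we show how to restrict their actions on the line and how to realize their groups as retracts of lattices. In Section \ref{pf} we encode a word problem in such complexes and deduce Theorem \ref{main}.

\section{Preliminary lemmas} \label{prelim}

We use without comment that free groups and bi-orderable groups are locally indicable, and that local indicability is preserved by subgroups and extensions; see \cite{CR}. For cube complexes we follow \cite{HW}.

\subsection{Octagonal complexes} \label{oct}

An \emph{octagonal complex} is a finite connected combinatorial $2$-complex $Z$, with edges colored $0$ or $1$, such that
\begin{itemize}
\item each $2$-cell is attached along an edge path of length $8$ whose colors alternate, and
\item no two corners of $2$-cells join the same pair of ends of edges.
\end{itemize}
The vertex links are then simple bipartite graphs, so they have girth at least $4$. Making every $2$-cell a regular right-angled hyperbolic octagon gives a locally CAT$(-1)$ metric. Hence $\pi_1(Z)$ is torsion-free and word hyperbolic.

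By joining the center of each octagon to the midpoints of its sides we obtain the \emph{square subdivision} of $Z$, which is nonpositively curved. Suppose that a combinatorial map $Z \to Z'$ of octagonal complexes embeds every vertex link as a full subgraph. Then it is a local isometry of the square subdivisions. Indeed, on the link of a center it is an isomorphism, and on the link of a midpoint it is an inclusion of complete bipartite graphs $K_{2,m} \subset K_{2,m'}$. Therefore it embeds $\pi_1(Z)$ as a quasiconvex subgroup of $\pi_1(Z')$.

Let $T = \la a,b \mid a^2=b^3 \ra$ be the trefoil group. It is an extension of a free group of rank two by $\BZ$, so it is locally indicable and contains free groups of every finite rank. Let $\theta$ be the involution of $T$ that inverts $a$ and $b$, and let $\widehat T = T \rtimes \la \theta \ra$.

A \emph{labeling} of $Z$ assigns to each oriented edge $e$ an element $\lab(e) \in \widehat T$, so that $\lab(e^{-1}) = \lab(e)^{-1}$ and the product around each octagon is trivial. It is \emph{good} if the induced homomorphism $\pi_1(Z) \to \widehat T$ has free kernel. An \emph{action} of $Z$ is an assignment of the same kind with values in $\Homeo^+(\BR)$. Given an action, we write $ep$ for the image of $p \in \BR$ under the homeomorphism assigned to $e$. By a \emph{loop} we always mean a single edge with equal endpoints.

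We will use the following observation repeatedly. If $f_1, \dots, f_m \in \Homeo^+(\BR)$ satisfy $f_ip \ge p$, then $f_1 \cdots f_m p \ge p$, and the inequality is strict if $f_i p>p$ for some $i$.

\subsection{Sign conditions}

In any action of $T$ on the line, $a$ and $b$ move each point in the same direction. The relator $a^2b^{-3}$ repeats a corner, so we have to impose this condition in another way.

\begin{lemma} \label{packet}
Let $N \ge 1$. There are a finite set of letters, colored $0$ or $1$, and a finite family of words of length $7$ in these letters and their inverses, partitioned into \emph{packets}, with the following properties.
\begin{enumerate}
\item Each word involves seven distinct letters, whose colors alternate. Two different words involve at most one common letter.
\item Each packet has $N$ words beginning with color $0$ and $N$ beginning with color $1$.
\item For any assignment of elements of $\Homeo^+(\BR)$ to the letters and any $p \in \BR$, there is a packet all of whose words satisfy $wp \ge p$, and a packet all of whose words satisfy $wp \le p$.
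\end{enumerate}
\end{lemma}

\begin{proof}
By the Hales--Jewett theorem \cite{HJ}, there is an $h$ such that whenever the cube $\{1, \dots, 56N\}^h$ is partitioned into four sets, one of them contains a combinatorial line. For each point $v$ of the cube take letters $f_{v,0}$ and $f_{v,1}$, of colors $0$ and $1$.

Divide the $56N$ points of each line into four equal parts, indexed by the pairs $(\epsilon_0,\epsilon_1) \in \{\pm 1\}^2$. Divide each part into $2N$ blocks of seven points. A block $v_1, \dots, v_7$ gives the word whose $j$th factor is $f_{v_j,i_j}^{\epsilon_{i_j}}$, where $i_1, \dots, i_7$ alternate between $0$ and $1$. We take $i_1=0$ for $N$ of the blocks and $i_1=1$ for the others. The words from one part form a packet. Two lines have at most one common point, so (1) and (2) hold.

For (3), choose for each $v$ a pair $(\epsilon_0,\epsilon_1)$ with $f_{v,i}^{\epsilon_i}p \ge p$ for $i=0,1$. This choice is constant on some line, and the corresponding packet of that line is as required. The other inequality is proved in the same way.
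\end{proof}

\begin{lemma} \label{forbid}
Let $Z$ be an octagonal complex with a good labeling. Let $c_1, c_2$ be two different loops at a vertex $u$, oriented so that their labels generate $T$ as a semigroup. By attaching loops at $u$ and octagons, one can enlarge $Z$ to an octagonal complex $Z'$, with a good labeling extending the given one, such that
\begin{enumerate}
\item the new loops have labels in $T$, the new octagons run only over $c_1$, $c_2$ and new loops, and each new corner involves a new loop;
\item in no action of $Z'$ is there a point $p$ with $c_1p \ge p$ and $c_2p \ge p$, where at least one inequality is strict.
\end{enumerate}
The attached piece depends only on the labels and colors of $c_1$ and $c_2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{packet} with $N=1$. Let $\Delta$ be the free group on its letters, and let $w_1, \dots, w_J$ be the words that begin with color $0$. There is one of them in each packet. In a reduced product of the $w_j^{\pm 1}$, at most one letter cancels at each end of each factor. Hence the $w_j$ freely generate a subgroup of $\Delta$.

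Fix an embedding $\Delta \to T$, and let $g_j$ be the image of $w_j$. By hypothesis we can write
$$g_j = \lab(v_{j,1}) \cdots \lab(v_{j,m_j}) \quad \text{with} \quad v_{j,t} \in \{c_1,c_2\}, \quad v_{j,1}=c_1, \quad v_{j,2}=c_2.$$
We build $Z'$ in three steps.

\smallskip

\underline{Step 1}: Apply Lemma \ref{packet} again, now with $N = J + 5\sum_j m_j$. From here on, packets refer to this second family. Attach a loop for each of its letters. For each of its words $w$, attach a loop $q_w$ and an octagon $wq_w^{-1}$, giving $q_w$ the color opposite to that of the first letter of $w$. All these loops have label $1$. Each packet now supplies $N$ loops $q_w$ of each color.

\smallskip

\underline{Step 2}: For each packet and each $j \le J$, we define loops $e_{j,0}, \dots, e_{j,m_j}$ of color $1$. The loop $e_{j,0}$ is one of those supplied by the packet. For $t \ge 1$ the loop $e_{j,t}$ is new, and we attach an octagon giving the relation
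$$
e_{j,t} = \begin{cases}
\bullet \; e_{j,t-1} \; \bullet \; \bullet \; v_{j,t} \; \bullet \; \bullet & \text{if $v_{j,t}$ has color $0$}, \\
\bullet \; e_{j,t-1} \; \bullet \; v_{j,t} \; \bullet \; \bullet \; \bullet & \text{if $v_{j,t}$ has color $1$}.
\end{cases}
$$
Each $\bullet$ stands for a loop supplied by the packet, of the color needed for alternation. By the choice of $N$, we can avoid using any supplied loop twice in this step. The relations determine the labels of the new loops, and $e_j := e_{j,m_j}$ has label $g_j$.

\smallskip

\underline{Step 3}: For each packet, attach a new copy of the letters of $\Delta$, labeled by the embedding $\Delta \to T$. In these letters and the loops $e_j$ of the packet, attach the octagons $w_je_j^{-1}$ for $1 \le j \le J$.

\smallskip

Property (1) is clear. The corners inside the words from Lemma \ref{packet} are pairwise distinct, by part (1) of that lemma. Every other new corner involves a loop $q_w$ or $e_{j,t}$. Such a loop occurs at most twice in the attaching paths, and the edges next to these occurrences are pairwise different. Hence $Z'$ is octagonal.

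After Steps 1 and 2 the fundamental group is $\pi_1(Z) * F$ with $F$ free, because each octagon was added together with a loop occurring once in it. By the Kurosh subgroup theorem, the labeling is still good. In Step 3, each packet amalgamates the current group with $\Delta$ along the free group on $e_1, \dots, e_J$. This free group injects into $\widehat T$, and therefore into both factors. So the kernel of the homomorphism to $\widehat T$ acts on the Bass--Serre tree with trivial edge stabilizers and free vertex stabilizers. It follows that the kernel is free.

Finally, suppose that there is a point $p$ as in (2). By Lemma \ref{packet}, some packet has $q_wp \ge p$ for all of its words $w$. For this packet, each $e_j$ is a product of such $q_w$ and of $c_1, c_2$, and both $c_1$ and $c_2$ occur. Hence $w_jp = e_jp > p$ for all $j$. This contradicts Lemma \ref{packet}(3) for the corresponding copy of $\Delta$.
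\end{proof}

Since $a^{-1} = ab^{-3}$ and $b = a^2b^{-2}$, the elements $a$ and $b^{-1}$ generate $T$ as a semigroup. So do $a^{-1}$ and $b$. If $\alpha$ and $\beta$ are loops at the same vertex with labels $a$ and $b$, we may thus apply Lemma \ref{forbid} to $(\alpha,\beta^{-1})$ and then to $(\alpha^{-1},\beta)$. We call this operation \emph{tying} $\alpha$ to $\beta$. In every action of the resulting complex,
\begin{equation} \label{tie}
\operatorname{sign}(\alpha p-p) = \operatorname{sign}(\beta p-p) \quad \text{for all } p \in \BR,
\end{equation}
where signs take values in $\{-1,0,1\}$.

\subsection{Embedding in arithmetic lattices}

The next lemma adapts the constructions of Bourdon \cite{Bo} and Kapovich \cite{Ka}, in which the polygons meeting along an edge are turned into independent directions of $\BH^n$. We index these directions by hyperplanes, as in the work of Haglund and Wise \cite{HW}. We need an integral representation of the whole group, since a subgroup of finite index may be left-orderable when the group is not.

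\begin{lemma} \label{embed}
Let $Z$ be an octagonal complex. For all sufficiently large $n$, the group $G=\pi_1(Z)$ is isomorphic to a quasiconvex subgroup of a cocompact arithmetic lattice of simplest type in $\SO^+(n,1)$.
\end{lemma}

\begin{proof}
Let $O \subset \BH^2 \subset \BR^{2,1}$ be the regular right-angled octagon, with center $o$ and sides indexed by $\BZ/8$. The outward unit normals $\nu_i$ of its sides satisfy
\begin{equation} \label{gram}
\la \nu_i,\nu_j \ra = (2+\sqrt2)\cos\frac{(i-j)\pi}{4} - (1+\sqrt2) \in \BZ[\sqrt2].
\end{equation}
Let $\varepsilon>0$ be the least distance between disjoint sides.

\smallskip

\underline{Step 1}: \emph{Types.} Color side $i$ by the parity of $i$. The group $D$ of color-preserving symmetries of $O$ acts simply transitively on its vertices. Let $X$ be the universal cover of $Z$. Each vertex of $O$ lies on one side of each color, and an alternating path of length $8$ goes once around $O$. So there is a color-preserving map $\phi: X \to O$ which is isometric on each cell. It is determined by the image of one vertex. Hence $\phi \circ g = \delta(g) \circ \phi$ for a homomorphism $\delta: G \to D$.

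Now give $X$ and $O$ their square subdivisions. In $O$, assign \emph{type} $i$ to the edge from $o$ to the midpoint of side $i$, and to the two edges opposite to it in squares. Pull the types back to $X$ by $\phi$. Each hyperplane of $X$ has a type, and the types of crossing hyperplanes differ by $\pm 1$.

The edges of $O$ of types $i$ and $i+1$ form a graph with three components, each contained in a single square. The preimage in $X$ of a square is a disjoint union of stars of original vertices, and each star has combinatorial diameter at most $4$. So a geodesic edge path in $X$ that uses only the types $i$ and $i+1$ has length at most $4$. Consequently, among any five consecutive edges of a geodesic, there are two whose types are disjoint sides of $O$.

\smallskip

\underline{Step 2}: \emph{The representation.} Let $R$ be a constant depending only on $O$, to be chosen in Step 3. By \cite{Ag} and \cite{HW}, a hyperbolic group acting properly and cocompactly on a CAT$(0)$ cube complex is virtually special, and its quasiconvex subgroups are separable. In particular, hyperplane stabilizers are separable in $G$. There are finitely many $G$-orbits of pairs of hyperplanes crossed by a common path of length at most $R$. Hence there is a normal subgroup $G_1 \subset \ker\delta$ of finite index in $G$ such that any two different hyperplanes crossed by such a path lie in different $G_1$-orbits.

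Let $\Lambda$ be the finite set of $G_1$-orbits of hyperplanes, and write $\tau(\lambda)$ for the type of $\lambda \in \Lambda$. For $n \ge |\Lambda|+3$ consider the orthogonal sum
$$\BR^{n,1} = \BR^{2,1} \oplus \BR^{\Lambda} \oplus \BR^{n-2-|\Lambda|}.$$
Denote the orthonormal basis of $\BR^\Lambda$ by $(e_\lambda)$. Let $L$ be the $\BZ[\sqrt2]$-module spanned by the $\nu_i$ and the orthonormal bases of the last two summands. By \eqref{gram}, the form on $L \otimes \BQ$ is equivalent over $\BQ(\sqrt2)$ to
$$x_1^2+\cdots+x_n^2-(2+2\sqrt2)x_0^2,$$
whose Galois conjugate is positive definite. So the stabilizer $\Gamma$ of $L$ in $\SO^+(n,1)$ is a cocompact arithmetic lattice of simplest type.

Let $s_\lambda$ be the reflection in the vector $\nu_{\tau(\lambda)}-e_\lambda$. It exchanges $\nu_{\tau(\lambda)}$ and $e_\lambda$. It preserves $L$, because this vector has square $2$ and the form is integral on $L$. If $\tau(\lambda)-\tau(\mu) = \pm 1$, then $s_\lambda$ and $s_\mu$ commute. For vertices $x,y$ of $X$ put
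$$s(x,y) = s_{\lambda_1} \cdots s_{\lambda_m},$$
where $\lambda_1, \dots, \lambda_m$ are the orbits of the hyperplanes crossed by an edge path from $x$ to $y$. The product around a square is trivial, so this does not depend on the path.

For $g \in G$, let $\kappa(g)$ act as $\delta(g)$ on $\BR^{2,1}$, send $e_\lambda$ to $e_{g\lambda}$, and fix the last summand. Then $\kappa(g)$ preserves $L$, fixes $o$, and conjugates $s_\lambda$ to $s_{g\lambda}$. Fix a vertex $x_0$ of $X$. It follows that
$$\rho(g) = s(x_0,gx_0)\,\kappa(g)$$
defines a homomorphism. When $\det\rho(g)=-1$, we multiply $\rho(g)$ by the reflection in the last basis vector. This reflection commutes with the image of $\rho$ and fixes $o$. We obtain a homomorphism $\rho: G \to \Gamma$ with $\rho(g)o = s(x_0,gx_0)o$.

\smallskip

\underline{Step 3}: \emph{Distances.} Let $\lambda_1, \dots, \lambda_m$ be the orbits met by a geodesic edge path of length $m \le R$. A geodesic crosses no hyperplane twice, so the $\lambda_j$ are distinct.

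Let $P_i$ be the orthogonal projection of $\BR^{2,1}$ onto $\nu_i^\perp$. If a vector has zero $e_\lambda$-coordinate, then $s_\lambda$ acts on its $\BR^{2,1}$-component by $P_{\tau(\lambda)}$. Also, $s_\lambda$ does not change the $e_\mu$-coordinate for $\mu \ne \lambda$. So the $\BR^{2,1}$-component of $s_{\lambda_1} \cdots s_{\lambda_m}o$ is $P_{\tau(\lambda_1)} \cdots P_{\tau(\lambda_m)}o$.

Put $y_{m+1}=o$, and let $y_j$ be the point nearest to $y_{j+1}$ on the line containing side $\tau(\lambda_j)$. Since $O$ is right-angled, $y_j$ lies on that side. We have $P_{\tau(\lambda_j)}y_{j+1} = \cosh d(y_j,y_{j+1}) \, y_j$. Hence
$$\cosh d(o,s_{\lambda_1} \cdots s_{\lambda_m}o) = \cosh d(o,y_1) \prod_{j=1}^m \cosh d(y_j,y_{j+1}).$$
By Step 1, any five consecutive points among $y_1, \dots, y_m$ include two at distance at least $\varepsilon$. So one of the four steps between them has length at least $\varepsilon/4$. This gives
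\begin{equation} \label{local}
\lfloor m/5 \rfloor \log\cosh(\varepsilon/4) \le d(o,s_{\lambda_1} \cdots s_{\lambda_m}o) \le Cm,
\end{equation}
where $C = d(o,s_\lambda o)$ depends only on $O$.

By \eqref{local}, the map $x \mapsto s(x_0,x)o$ sends geodesics of $X$ to $R$-local quasigeodesics of $\BH^n$, with constants independent of $R$ and $n$. The hyperbolicity constant of $\BH^n$ is also independent of $n$. By the local-to-global principle \cite[Chapter 3]{CDP}, we can therefore choose $R$, depending only on $O$, so that these paths are uniform quasigeodesics. Then $g \mapsto \rho(g)o$ is a quasi-isometric embedding. Since $G$ is torsion-free, $\rho$ is injective, and its image is quasiconvex in $\Gamma$.
\end{proof}

\subsection{Retractions}

The last lemma is a form of the virtual retraction theorems in \cite{HW, BHW}, and it rests on Scott's reflection argument \cite{Sc}. We give the proof because we need control of the kernel, and because $H$ need not lie in $\Gamma'$.

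\begin{lemma} \label{retract}
Let $\Gamma \subset \SO^+(n,1)$ be a cocompact arithmetic lattice of simplest type. There is a locally indicable normal subgroup $\Gamma'$ of finite index in $\Gamma$ with the following property. Every quasiconvex subgroup $H$ of $\Gamma$ lies in a subgroup of finite index of the form $N \rtimes H$, with $N \subset \Gamma'$.
\end{lemma}

\begin{proof}
By \cite[Theorems 4.1 and 4.2]{BW}, $\Gamma$ acts properly and cocompactly on a CAT$(0)$ cube complex $C$, with virtually special quotient. By \cite[Section 3]{HW}, there is a normal subgroup $\Gamma'$ of finite index which acts freely, and such that $C/\Gamma'$ is both $A$-special and $C$-special. Then $\Gamma'$ embeds in a right-angled Artin group. So it is residually torsion-free nilpotent, and hence locally indicable.

Let $W$ be the right-angled Coxeter group with one generator for each hyperplane of $C/\Gamma'$, where two generators commute if the hyperplanes cross. The finite group $\Phi = \Gamma/\Gamma'$ permutes the generators. Define $s(x,y) \in W$ for vertices of $C$ by reading the hyperplanes along a path, as above, and fix a vertex $x_0$. By \cite[Theorem 4.2]{HW}, the map $x \mapsto s(x_0,x)$ embeds $C$ as a convex subcomplex of the Davis complex of $W$. It is equivariant for the injective homomorphism
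$$\Gamma \to W \rtimes \Phi, \qquad g \mapsto \big(s(x_0,gx_0),\, g\Gamma'\big).$$

We use two facts from \cite{Ha}. First, the quasiconvex subgroup $H$ acts cocompactly on a nonempty convex subcomplex $A$ of $C$. Second, let $W_A \subset W$ be generated by the reflections in the hyperplanes of the Davis complex dual to edges leaving $A$. Then every $W_A$-orbit of vertices meets $A$ exactly once.

It follows that $H$ normalizes $W_A$ and that $H \cap W_A=1$. Moreover, $W_A \rtimes H$ has finitely many orbits of vertices, so it has finite index in $W \rtimes \Phi$. Its intersection with $\Gamma$ is $(W_A \cap \Gamma) \rtimes H$. We take $N = W_A \cap \Gamma'$.
\end{proof}

\section{Left-orderability of finite covers} \label{pf}

We now prove Theorem \ref{main}. Let $Y$ be a finite connected $2$-dimensional $\Delta$-complex in which every simplex has distinct, ordered vertices. Let $\chi$ be a $1$-cocycle on $Y$ with values in $\{\pm 1\}$. We also write $\chi$ for the induced homomorphism on $Q = \pi_1(Y)$. We associate to this pair an octagonal complex $Z(Y,\chi)$.

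Start with the $1$-skeleton of $Y$. Give each edge $x$ the color $0$, and label it $1$ if $\chi(x)=1$ and $\theta$ if $\chi(x)=-1$. Then make the following additions.

\begin{enumerate}
\item[(i)] At each vertex $u$, attach loops $\alpha_u$ and $\beta_u$ of color $0$, with labels $a$ and $b$.
\item[(ii)] For each edge $x$ from $u$ to $v$, attach new loops $c_1,c_2,c_3$ at $v$ and $c_4,c_5,c_6$ at $u$, all with label $a$. Attach the octagon
\begin{equation} \label{edge}
x \, c_1c_2c_3 \, x^{-1} (c_4c_5c_6)^{-\chi(x)}.
\end{equation}
\item[(iii)] For each triangle with vertices $u_0,u_1,u_2$ and edges $x=u_0u_1$, $y=u_1u_2$, $z=u_0u_2$, attach new loops $d_1$ at $u_1$ and $d_2$ at $u_2$ with label $a$, and $d_3,d_4,d_5$ at $u_0$ with label $b$. Attach the octagon
\begin{equation} \label{triangle}
x \, d_1^{\chi(x)} \, y \, d_2^{\chi(z)} \, z^{-1} (d_3d_4d_5)^{-1}.
\end{equation}
\end{enumerate}

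The colors of the $c_i$ and $d_i$ are chosen to alternate around each octagon. The product of the labels is $a^{3\chi(x)}a^{-3\chi(x)}=1$ in \eqref{edge} and $a^2b^{-3}=1$ in \eqref{triangle}. Every corner involves one of the loops $c_i$ or $d_i$, and each of these loops occurs only once. So the complex is octagonal and collapses to a graph. In particular, its labeling is good.

Finally, at each vertex $u$, tie $\alpha_u$ to $\beta_u$. Tie each loop $c_i$ or $d_i$ based at $u$ to $\beta_u$ if its label is $a$, and to $\alpha_u$ if its label is $b$. We use pieces from Lemma \ref{forbid} chosen once and for all. The result is $Z(Y,\chi)$, an octagonal complex with a good labeling.

\begin{proposition} \label{yes}
If $Q$ is locally indicable, then so is $\pi_1(Z(Y,\chi))$.
\end{proposition}

\begin{proof}
Deleting all loops from edge paths defines a homomorphism $\pi_1(Z(Y,\chi)) \to Q$. Together with the labeling, it gives a homomorphism to $\widehat T \times Q$ with free kernel. All loops have labels in $T$. So the image lies in the group of pairs $(g,q)$ such that $g \in T$ exactly when $\chi(q)=1$. This group maps onto $Q$ with kernel $T$, and is therefore locally indicable. The proposition follows.
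\end{proof}

The next proof uses that a homeomorphism of the line has constant sign between its fixed points. Arguments of this kind are used to obstruct left-orderability of Dehn surgeries; see for example \cite{RSS, Tr}.

\begin{proposition} \label{no}
If $Q$ has an element $q$ of finite order with $\chi(q)=-1$, then $\pi_1(Z(Y,\chi))$ is not left-orderable.
\end{proposition}

\begin{proof}
Consider any action of $Z(Y,\chi)$. For each vertex $u$ let
$$\sigma_u(p) = \operatorname{sign}(\alpha_up-p) \quad \text{and} \quad F_u = \{p \in \BR : \sigma_u(p)=0\}.$$
By \eqref{tie}, every loop $c_i$ or $d_i$ based at $u$ has the sign function $\sigma_u$. So does any nonempty product of these loops. For an edge $x$ from $u$ to $v$, the relation \eqref{edge} then gives
\begin{equation} \label{flip}
\sigma_u(xp) = \chi(x)\,\sigma_v(p) \quad \text{for all } p \in \BR.
\end{equation}
In particular $xF_v=F_u$. The loops $d_i$ based at a vertex $u$ fix $F_u$ pointwise. Hence \eqref{triangle} shows that $xyz^{-1}$ fixes $F_{u_0}$ pointwise. It follows that every null-homotopic closed edge path in $Y$ based at $u$ fixes $F_u$ pointwise.

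Represent $q$ by a closed edge path in $Y$ based at $u$, and let $f$ be the corresponding homeomorphism. Some positive power of $f$ fixes $F_u$ pointwise. Since $f$ is increasing, $f$ itself fixes $F_u$ pointwise. So $f$ preserves each component of $\BR \setminus F_u$. On such a component $\sigma_u$ is constant and nonzero, whereas $\sigma_u(fp) = -\sigma_u(p)$ by \eqref{flip}. Therefore $F_u=\BR$.

After choosing a maximal tree, any homomorphism $\pi_1(Z(Y,\chi),u) \to \Homeo^+(\BR)$ comes from an action of the complex. We have shown that it kills $\alpha_u$. But $\alpha_u$ is nontrivial, since its label is $a$. So no such homomorphism is injective.
\end{proof}

To keep the dimension fixed, we place all of these groups inside a single one.

\begin{proposition} \label{universal}
There is a pair $(Y_0,\chi_0)$ with the following property. From a finite presentation of a group $Q$ and a homomorphism $Q \to \{\pm 1\}$, one can effectively construct a pair $(Y,\chi)$ realizing them, and a combinatorial map $Z(Y,\chi) \to Z(Y_0,\chi_0)$ that is injective on fundamental groups and has quasiconvex image.
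\end{proposition}

\begin{proof}
We first realize $Q$ by a simplicial complex of bounded degree. Let $B$ be a finite simplicial graph with vertex degrees at most $3$ and a base vertex $*$ of degree $1$, whose fundamental group is the free group on the generators. Represent each nontrivial relator by a reduced edge path $*=v_0,v_1,\dots,v_m=*$. This path meets $*$ only at its ends. Lift it to the staircase
$$(v_0,t),\ (v_1,t),\ (v_1,t+1),\ (v_2,t+1),\ \dots,\ (v_m,t+m-1)$$
in the square complex $B \times [0,h]$, and close it up along $\{*\} \times [0,h]$. With $h$ large and disjoint ranges of heights for different relators, we get disjoint embedded circles. Attach to each circle a disk triangulated in a zigzag, and let $Y$ be the barycentric subdivision. Then $Y$ is simplicial, $\pi_1(Y)=Q$, and the vertex degrees are at most an absolute constant $k$. Let $\chi$ be a cocycle representing the given homomorphism.

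Number the vertices of $Y$ greedily by elements of $\{1,\dots,k^2+1\}$, so that distinct vertices at distance at most $2$ have different numbers. Order the vertices of each simplex by their numbers.

Let $Y_0$ have vertices $1,\dots,k^2+1$. For $i<j$ it has two edges from $i$ to $j$, on which $\chi_0$ takes the values $1$ and $-1$. For $i<j<l$ it has one triangle for each choice of edges $x=ij$, $y=jl$, $z=il$ with $\chi_0(x)\chi_0(y)=\chi_0(z)$. The numbering and $\chi$ define a map $Y \to Y_0$ that respects vertex orders and cocycles. It is injective on the set of cells containing any given vertex. Since our construction treats all cells in the same way, it induces a combinatorial map $Z(Y,\chi) \to Z(Y_0,\chi_0)$.

It remains to check the condition on links in Section \ref{oct}. Say that a loop or octagon added in (i), (ii) or (iii) \emph{belongs} to the corresponding vertex, edge or triangle. The piece tying $\alpha_u$ to $\beta_u$ belongs to $u$, and the piece tying a loop $c_i$ or $d_i$ belongs to the same cell as that loop. The loops and octagons belonging to a cell of $Y$ map bijectively to those belonging to its image. So the map is injective on the link of each vertex $u$.

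Consider a corner of $Z(Y_0,\chi_0)$ whose two ends lie in the image of the link of $u$. Its octagon belongs to some cell of $Y_0$. By construction and Lemma \ref{forbid}(1), the corner involves a loop belonging to the same cell. This loop is the image of a loop at $u$, so the cell is the image of a cell containing $u$. Hence the corner is the image of a corner at $u$. Thus the image of the link is a full subgraph.
\end{proof}

Apply Lemma \ref{embed} to $Z(Y_0,\chi_0)$, and let $n_0$ be such that its conclusion holds for all $n \ge n_0$. Fix such an $n$. We regard $H_0 = \pi_1(Z(Y_0,\chi_0))$ as a quasiconvex subgroup of a lattice $\Gamma \subset \SO^+(n,1)$. Lemma \ref{retract} gives $\Gamma'$ and a subgroup $\Gamma_0 = N_0 \rtimes H_0$ of finite index with $N_0 \subset \Gamma'$. Both factors are torsion-free. Hence
$$M = \BH^n/\Gamma_0$$
is a closed orientable arithmetic hyperbolic manifold. Fix a finite presentation of $\Gamma_0$, words in its generators for the generators of $H_0$, and the homomorphism $\Gamma_0 \to \Gamma/\Gamma'$. This is a finite amount of data.

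By Bludov and Glass \cite[Theorem A]{BG}, there is a finitely presented bi-orderable group $P$ with unsolvable word problem. For a word $\omega$ in the generators of $P$, let
$$Q_\omega = \la P,\, t \mid t^2=\omega \ra,$$
with the homomorphism to $\{\pm 1\}$ that is trivial on $P$ and sends $t$ to $-1$.

If $\omega=1$ in $P$, then $Q_\omega = P * \BZ/2$ and $t$ has order two. Suppose that $\omega \ne 1$ in $P$. Howie \cite[Theorem 4.2]{Ho} proved that the quotient of a free product of two locally indicable groups by one cyclically reduced relator of length at least two is locally indicable, provided that the relator is not a proper power. The relator $t^2\omega^{-1}$ has length two in $P * \la t \ra$, so it is not a proper power. Hence $Q_\omega$ is locally indicable.

From $\omega$, Proposition \ref{universal} computes generators of a quasiconvex subgroup $H_\omega \subset H_0$. By Propositions \ref{yes} and \ref{no}, the group $H_\omega$ is locally indicable if $\omega \ne 1$, and is not left-orderable if $\omega=1$.

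We now construct the corresponding cover. Enumerate the pairs $(\Gamma_1,r)$, where $\Gamma_1$ is a subgroup of finite index in $\Gamma_0$ that contains $H_\omega$, given with its Reidemeister--Schreier presentation, and $r$ assigns to each generator of $\Gamma_1$ a word in the generators of $H_\omega$. The word problem in $\Gamma_0$ is solvable, so we can test whether
\begin{itemize}
\item $r$ defines a homomorphism $\Gamma_1 \to H_\omega$ that fixes the generators of $H_\omega$, and
\item $r(g)g^{-1} \in \Gamma'$ for each generator $g$ of $\Gamma_1$.
\end{itemize}
Together these conditions say that $r$ is a retraction whose kernel lies in $\Gamma'$. Such a pair exists: apply Lemma \ref{retract} to $H_\omega$ and intersect the resulting subgroup with $\Gamma_0$. So the enumeration finds one. Let $M_\omega = \BH^n/\Gamma_1$ for the first pair found.

If $\omega \ne 1$, then $\pi_1(M_\omega) = \ker r \rtimes H_\omega$ is locally indicable. If $\omega=1$, then $\pi_1(M_\omega)$ contains $H_\omega$ and is not left-orderable. As $\omega$ runs through all words, the $M_\omega$ form a computable sequence of finite covers of $M$. An algorithm deciding which of their groups are left-orderable would solve the word problem in $P$. Theorem \ref{main} is proved.

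\end{document}
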